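\documentclass[a4paper,12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\codim}{\mathrm{codim}\,}
\newcommand{\hc}{\lceil c/2\rceil}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Hilbert functions of non-Gorenstein loci\\ of Ehrhart rings of chain and order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyazaki and Page proved that the Ehrhart rings of the order polytope and the chain polytope of a finite poset have non-Gorenstein loci of equal dimension. We compare the Hilbert functions of these loci. On passing from the order polytope to the chain polytope, the Hilbert function of $R/\tr(\omega_R)$ can only increase and that of $R/\sqrt{\tr(\omega_R)}$ can only decrease. The first two Hilbert coefficients of the former ring are unchanged, and so are the first $\hc$ of the latter, where $c$ is the codimension of the locus. Neither number can be increased in general. In particular the two loci have the same multiplicity, for which we give a formula. We treat all chain-order polytopes, and extend the comparison to marked posets.
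\end{abstract}

\section{Introduction}

Let $R$ be a Cohen--Macaulay standard graded algebra over a field, with canonical module $\omega_R$. The images of all $R$-linear maps $\omega_R\to R$ generate an ideal $\tr(\omega_R)$, the trace of $\omega_R$. Herzog, Hibi and Stamate \cite{HHS} showed that this ideal defines the non-Gorenstein locus of $R$, and called $R$ nearly Gorenstein if it contains the graded maximal ideal. The locus therefore has two natural coordinate rings, $R/\tr(\omega_R)$ and $R/\sqrt{\tr(\omega_R)}$.

Stanley \cite{Sta} attached to a finite poset $P$ an order polytope and a chain polytope. Let $A$ and $B$ be their respective Ehrhart rings; $A$ is the Hibi ring of $P$ \cite{Hib}. These rings have the same Hilbert function but need not be isomorphic. The two polytopes are the ends of a family of chain-order polytopes, indexed by the subsets of $P$. This family is due to Fang and Fourier \cite{FF} and to Fang, Fourier, Litza and Pegel \cite{FFLP}, who defined it for the marked posets of Ardila, Bliem and Salazar \cite{ABS}.

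Nearly Gorenstein Hibi rings were classified in \cite{HHS}. Herzog, Mohammadi and Page \cite{HMP} determined the Hibi rings that are Gorenstein on the punctured spectrum, and computed their traces. Miyazaki and Page \cite{MP} described $\sqrt{\tr(\omega_A)}$ and $\sqrt{\tr(\omega_B)}$ for every $P$. They deduced that the two loci have equal dimension, and that $B$ is nearly Gorenstein exactly when $A$ is. Later, Rose \cite{Ros} expressed the locus of $A$ through the non-graded subsets of the poset, Hibi and Stamate \cite{HS} studied the locus for stable set rings of perfect graphs, and Miyazaki \cite{Miy} studied rings whose canonical trace is radical. We know of no general comparison of the loci of $A$ and $B$ that goes beyond their dimension.

In this paper we compare their Hilbert functions. We prove that, in every degree $d$,
\[
H\bigl(B/\sqrt{\tr(\omega_B)},d\bigr)\le H\bigl(A/\sqrt{\tr(\omega_A)},d\bigr)
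\le H\bigl(A/\tr(\omega_A),d\bigr)\le H\bigl(B/\tr(\omega_B),d\bigr),
\]
and that the comparison is monotone along the whole family of chain-order polytopes (Theorem~\ref{thm:hf}). The two outer rings have the same dimension, so the dimension theorem of \cite{MP} follows at once.

One would most like the outer inequalities to be equalities. They are not: both can fail to be equalities even for the Hilbert polynomials. We determine how much does survive. Let $c$ be the codimension of the locus. The Hilbert coefficients $e_0$ and $e_1$ of $R/\tr(\omega_R)$ are the same for all chain-order polytopes of $P$, and so are the coefficients $e_i$ of $R/\sqrt{\tr(\omega_R)}$ for $i<\hc$ (Theorem~\ref{thm:coef}). The second range is optimal for every $c$, and the first is optimal already for $c=4$ (Theorem~\ref{thm:sharp}). We also compute the two multiplicities (Corollary~\ref{cor:mult}).

The proofs rest on a description of the trace itself, and not only of its radical (Theorem~\ref{thm:trace}). Its inequalities are quantitative versions of the cycle conditions of \cite{MP}. We then change one coordinate at a time. Fourier \cite{Fou} used the same one-coordinate step, and the same description of its fibres, in his proof of the Hibi--Li conjecture on face numbers. Lemma~\ref{lem:fibre} is an instance of the classical principle that compression does not enlarge a sumset (see, e.g., \cite{BL}). The maps $\tau_I$ below are two-sided variants of the transfer maps of \cite{Sta,FFLP}.

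Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:trace} we describe the trace and its radical. Section~\ref{sec:hf} contains the inequalities, and Section~\ref{sec:coef} the results on Hilbert coefficients and the examples. In Section~\ref{sec:marked} we pass to marked posets.

\section{Preliminaries}\label{sec:pre}

Throughout, $\KK$ is a field, $P$ is a nonempty finite poset and $n=\#P$. Let $Q=P\cup\{-\infty,\infty\}$, with $-\infty$ least and $\infty$ greatest. We write $p\lessdot q$ if $q$ covers $p$ in $Q$. A subset $M\subset Q$ is \emph{convex} if it contains every element lying between two of its elements. A convex subset $M$ is \emph{graded} if it has a rank function, that is, a map $\rho\colon M\to\ZZ$ with $\rho(q)=\rho(p)+1$ whenever $p\lessdot q$ in $M$.

\begin{definition}
An \emph{obstruction} is a convex connected subset of $Q$ that is not graded. If there is one, we let $c+1$ be the least cardinality of an obstruction.
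\end{definition}

Obstructions exist if and only if $P$ is not pure. A cycle of length at most $4$ in a Hasse diagram has as many upward as downward steps, so $c\ge4$.

We consider maps $\xi\colon Q\to\ZZ$ with $\xi(-\infty)=0$, and call $\xi(\infty)$ the \emph{degree} of $\xi$. Let $S\subset P$. An \emph{$S$-chain} is a saturated chain $C\colon p_0\lessdot p_1\lessdot\dots\lessdot p_{r+1}$ with $r\ge0$, $p_0,p_{r+1}\notin S$ and $p_1,\dots,p_r\in S$. We set $|C|=r+1$ and
\[
\ell_C(\xi)=\xi(p_{r+1})-\xi(p_0)-\xi(p_1)-\dots-\xi(p_r).
\]

\begin{definition}
For $\eps\in\ZZ$, let $\Lambda_S^{(\eps)}$ be the set of $\xi$ such that $\xi(p)\ge0$ for all $p\in S$ and $\ell_C(\xi)\ge\eps|C|$ for all $S$-chains $C$. We set
\[
\Lambda_S=\Lambda_S^{(0)},\qquad R_S=\bigoplus_{\xi\in\Lambda_S}\KK X^\xi,\qquad \tf_S=\tr(\omega_{R_S}).
\]
\end{definition}

Let $\sigma_S$ be the real cone defined by the inequalities of $\Lambda_S$. Its slice in degree $1$ is the chain-order polytope with chain elements $S$, and $R_S$ is the Ehrhart ring of this polytope. Thus $R_\emptyset=A$ and $R_P=B$. (We use order-preserving maps, while \cite{MP} uses order-reversing ones.) The ring $R_S$ is normal and Cohen--Macaulay of dimension $n+1$ \cite{Hoc}, and it is standard graded \cite{FFLP}. Its monomial primes are the ideals $\pp_F$ spanned by the monomials outside a face $F$ of $\sigma_S$. The height of $\pp_F$ is $\codim F$.

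\begin{fact}[{\cite[Lemma 1.1]{HHS}, \cite[Proposition 4.1 and Corollary 4.2]{HMP}}]\label{fact:omega}
Let $R$ be the semigroup ring of the lattice points of a full-dimensional pointed rational cone, with primitive facet forms $u_1,\dots,u_s$. Then $\omega_R$ (resp.\ $\omega_R^{-1}$) is spanned by the monomials $X^\xi$ with $u_i(\xi)\ge1$ (resp.\ $u_i(\xi)\ge-1$) for all $i$, and $\tr(\omega_R)=\omega_R\,\omega_R^{-1}$.
\end{fact}

We write $\TT_S$ and $\sqrt{\TT_S}$ for the sets of exponents of the monomials in $\tf_S$ and $\sqrt{\tf_S}$.

For a standard graded algebra $D$ of dimension $m$, write $\sum_dH(D,d)z^d=h(z)/(1-z)^m$. The \emph{Hilbert coefficients} of $D$ are $e_i(D)=h^{(i)}(1)/i!$, and $e_0(D)$ is its multiplicity. We will use the following observation. Suppose that $D$ and $D'$ have dimension $m$, and that $|H(D,d)-H(D',d)|$ is bounded by the Hilbert function of a finitely generated graded module of dimension at most $m-r$ (the zero module if $m<r$). Then the difference of the two Hilbert series is zero or has a pole of order at most $m-r$ at $z=1$. Hence $e_i(D)=e_i(D')$ for $i<r$.

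\section{The trace for chain-order polytopes}\label{sec:trace}

Our device is to regard $\xi(p)$, for $p\in S$, as the length of an interval whose position is free.

\begin{definition}
The directed graph $G_S$ has two vertices $p^-,p^+$ \emph{over} each $p\in S$, and one vertex $p=p^-=p^+$ over each $p\in Q\setminus S$. It has an \emph{inner arc} $p^-\to p^+$ for each $p\in S$, and a \emph{cover arc} $p^+\to q^-$ for each $p\lessdot q$. Let $\mu$ be the number of cover arcs.

The \emph{increment} of a function $f$ on an arc $u\to v$ is $f(v)-f(u)$. An \emph{$\eps$-lift} is an integer-valued function $f$ on the vertices, with $f(-\infty)=0$, whose increments are at least $0$ on inner arcs and at least $\eps$ on cover arcs. It is an $\eps$-lift \emph{of} $\xi$ if $\xi(p)=f(p)$ for $p\notin S$ and $\xi(p)=f(p^+)-f(p^-)$ for $p\in S$. A \emph{lift} means a $0$-lift.
\end{definition}

\begin{lemma}\label{lem:lift}
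\begin{enumerate}
\item $\xi\in\Lambda_S^{(\eps)}$ if and only if $\xi$ has an $\eps$-lift.
\item Each $\xi\in\Lambda_S$ has a least lift $\underline f$ and a greatest lift $\overline f$. If $I$ is a poset ideal of $Q$, the function $f_I$ which equals $\underline f$ over $I$ and $\overline f$ elsewhere is a lift of $\xi$.
\item Set $\tau_I(\xi)(p)=\underline f(p^+)$ for $p\in I$ and $\tau_I(\xi)(p)=\overline f(p^-)$ for $p\notin I$. Then $\tau_I\colon\Lambda_S\to\Lambda_\emptyset$ is injective and preserves degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ lifts $\xi$, then $\ell_C(\xi)$ is the sum of the increments of $f$ on the cover arcs of $C$. This proves the ``if'' part of (1). Conversely, let $\xi\in\Lambda_S^{(\eps)}$. Put $f=\xi$ outside $S$, and define recursively, for $p\in S$,
\[
f(p^-)=\eps+\max_{q\lessdot p}f(q^+),\qquad f(p^+)=f(p^-)+\xi(p).
\]
The condition on a cover arc ending outside $S$ is then the inequality of some $S$-chain. So $f$ is an $\eps$-lift. For $\eps=0$ it is the least one, and $\overline f$ is obtained dually. Since $\underline f\le\overline f$, we get (2).

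The map $\nu=\tau_I(\xi)$ is order-preserving because $f_I(p^-)\le\nu(p)\le f_I(p^+)$. It determines $\xi$, since $\xi(p)=\nu(p)-\max_{q\lessdot p}\nu(q)$ for $p\in S\cap I$, and $\xi(p)=\min_{p\lessdot q}\nu(q)-\nu(p)$ for $p\in S\setminus I$.
\end{proof}

\begin{lemma}\label{lem:facet}
Each of the inequalities $\xi(p)\ge0$ $(p\in S)$ and $\ell_C(\xi)\ge0$ defines a facet of $\sigma_S$. Consequently $\TT_S=\Lambda_S^{(1)}+\Lambda_S^{(-1)}$.
\end{lemma}

\begin{proof}
For each inequality we find a real point of $\sigma_S$ at which it is the only equality. For $\xi(p)\ge0$, take a real lift whose increment is zero on the inner arc of $p$ and positive on all other arcs.

For $C\colon p_0\lessdot\dots\lessdot p_{r+1}$, put $f(p_i^+)=f(p_{i+1}^-)=i$ for $0\le i\le r$. Choose a function $\iota$ with values in $(0,1)$ and positive increments. For a vertex $v$ not over $C$, let $i(v)$ be the largest value of $f$ at a vertex over $C$ from which $v$ can be reached, or $-1$ if there is none. Put $f(v)=i(v)+\iota(v)$. If $p_i<z<p_j$ and $z\notin C$, then $j\ge i+2$, so $f(p_j^-)\ge f(p_i^+)+1$. It follows that the increments of $f$ vanish on the cover arcs of $C$ and are positive on all other arcs. Every other $S$-chain has a cover arc not on $C$. So $f-f(-\infty)$ lifts a point of the required kind.

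All these forms are primitive. If $\chi_S$ is the characteristic function of $S$, then $\ell_C(\chi_S)=1-|C|$. By Fact~\ref{fact:omega}, the exponent sets of $\omega_{R_S}$ and $\omega_{R_S}^{-1}$ are therefore $\Lambda_S^{(1)}+\chi_S$ and $\Lambda_S^{(-1)}-\chi_S$.
\end{proof}

Call a lift \emph{good} if it is the sum of a $1$-lift and a $(-1)$-lift. By the two lemmas, $\xi\in\TT_S$ if and only if $\xi$ has a good lift.

Walks in $G_S$ may traverse arcs in either direction. Let $Z$ be a closed walk and $f$ a lift. We set
\begin{align*}
\delta(Z)&=\#\{\text{backward steps on cover arcs}\}-\#\{\text{forward steps on cover arcs}\},\\
w_f(Z)&=\text{the sum of the increments of $f$ on the forward steps}.
\end{align*}
We say that $Z$ is \emph{balanced} if $\delta(Z)=0$, and that $f$ \emph{violates} $Z$ if $w_f(Z)<\delta(Z)$. A \emph{peak} of $Z$ is a place where a forward step is followed by a backward step, and a \emph{valley} is a place where the opposite happens. Then $w_f(Z)$ is half the total variation of $f$ along $Z$, and
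\begin{equation}\label{eq:w}
w_f(Z)=\sum_{v\text{ peak}}f(v)-\sum_{v\text{ valley}}f(v).
\end{equation}
A \emph{cycle} is a closed walk of length at least $3$ without repeated vertices. Its peaks have the form $p^-$ and its valleys have the form $p^+$, and $\delta\le\mu$ for every cycle. By cutting at repeated vertices, we see that a violated closed walk contains a violated cycle with no more peaks.

\begin{thm}\label{thm:trace}
A lift is good if and only if it violates no cycle. In particular, $X^\nu\in R_\emptyset$ lies in the trace if and only if $w_\nu(Z)\ge\delta(Z)$ for every cycle $Z$ of the Hasse diagram of $Q$.
\end{thm}

\begin{proof}
Let $\kappa$ be $1$ on cover arcs and $0$ on inner arcs. A lift $f$ is good if and only if there is an integer-valued $g$ with
\[
\kappa(e)\le g(v)-g(u)\le f(v)-f(u)+\kappa(e)\qquad\text{for every arc }e\colon u\to v .
\]
Give $e$ the length $f(v)-f(u)+\kappa(e)$ forwards and $-\kappa(e)$ backwards. Such a system of difference constraints has an integer solution exactly when no closed walk has negative length \cite[Theorem 8.2]{Sch}. The length of $Z$ is $w_f(Z)-\delta(Z)$.
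\end{proof}

Next we turn to the radical. Let $\theta\in\Lambda_S$. The inner arc of $p$ is \emph{$\theta$-tight} if $\theta(p)=0$. A cover arc is \emph{$\theta$-tight} if it lies on an $S$-chain $C$ with $\ell_C(\theta)=0$. These arcs form the \emph{tight graph} of $\theta$, which depends only on the smallest face of $\sigma_S$ containing $\theta$. Every lift of $\theta$ has increment zero on the tight arcs, and all lifts of $\theta$ agree at the ends of tight cover arcs.

\begin{lemma}\label{lem:local}
Let $\theta,\xi\in\Lambda_S$.
\begin{enumerate}
\item The element $\mu\theta$ has a lift whose increments are positive on all arcs that are not $\theta$-tight.
\item If some lift of $\xi$ violates no $\theta$-tight cycle, then $\xi+N\theta\in\TT_S$ for some $N>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\colon p^+\to q^-$ be a cover arc and $I=\{z\mid z\le p\}$. The increment on $e$ of the lift $f_I$ of $\theta$ is the minimum of $\ell_C(\theta)$ over the $S$-chains $C$ through $e$. The sum $g$ of these $\mu$ lifts proves (1).

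Let $f$ be a lift as in (2), and let $N\ge\mu$. Then $f+Ng$ violates no tight cycle. On any other cycle $Z$ we have $w_{f+Ng}(Z)\ge\mu\ge\delta(Z)$. So $f+Ng$ is good.
\end{proof}

\begin{cor}\label{cor:rad}
An element $\theta\in\Lambda_S$ lies in $\sqrt{\TT_S}$ if and only if every $\theta$-tight cycle is balanced.
\end{cor}

\begin{proof}
An unbalanced tight cycle, suitably oriented, is violated by every lift of every multiple of $\theta$. For the converse, apply Lemma~\ref{lem:local} with $\xi=0$.
\end{proof}

For $S=\emptyset$ this recovers the description of the locus in \cite{MP,Ros}: $\nu\notin\sqrt{\TT_\emptyset}$ if and only if $\nu$ is constant on some obstruction $M$. The points of $\sigma_\emptyset$ that are constant on $M$ form a face $F_M$. It is the cone of order-preserving maps on the poset $Q/M$ obtained by contracting $M$, so $\codim F_M=\#M-1$. Thus, if $P$ is not pure,
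\begin{equation}\label{eq:dim}
\dim R_\emptyset/\tf_\emptyset=n+1-c .
\end{equation}

\section{Hilbert functions of non-Gorenstein loci}\label{sec:hf}

Fix $S\subset P$ and $x\in P\setminus S$, and set $S'=S\cup\{x\}$. We write $\xi=(k,t)$, where $t=\xi(x)$ and $k$ is the restriction of $\xi$ to $Q\setminus\{x\}$. For a set $Y$ of such maps, let $Y(k)=\{t\mid(k,t)\in Y\}$.

The inequalities of $\Lambda_S$ that involve $t$ have the form $L_i(k)\le t$ and $t\le U_j(k)$, one for each $S$-chain ending, respectively starting, at $x$. Those of $\Lambda_{S'}$ are $0\le t\le U_j(k)-L_i(k)$. The remaining inequalities of the two sets coincide. Put $L=\max_iL_i(k)$ and $U=\min_jU_j(k)$. Then the two sets have nonempty fibres over the same maps $k$, and these fibres are the integer intervals
\begin{equation}\label{eq:fibre}
\Lambda_S(k)=[L,U],\qquad\Lambda_{S'}(k)=[0,U-L].
\end{equation}

A \emph{lift of $k$} is a lift $f$, on $G_{S'}$, of some $(k,t)\in\Lambda_{S'}$. Its \emph{$x$-interval} is $[f(x^-),f(x^+)]\subset[L,U]$. Lifts on $G_S$ are the same as lifts on $G_{S'}$ whose $x$-interval is a point, and this identification respects goodness. We call an interval \emph{good} if it is the $x$-interval of a good lift of $k$.

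\begin{lemma}\label{lem:fibre}
The set $\TT_S(k)$ is the union of the good intervals, and $\TT_{S'}(k)=\{0,1,\dots,j-1\}$, where $j\ge0$ is the largest cardinality of a good interval. In particular $\#\TT_{S'}(k)\le\#\TT_S(k)$, and one of these sets is empty only if both are.
\end{lemma}

\begin{proof}
It suffices to show that a nonempty subinterval of a good interval is good. Let $f=g+h$, with $g$ a $1$-lift and $h$ a $(-1)$-lift, and suppose $f(x^-)<f(x^+)$. One of $g,h$ has positive increment on the inner arc of $x$. We may raise its value at $x^-$ by $1$, or lower its value at $x^+$ by $1$, without decreasing its increment on any cover arc. Repeating this gives every subinterval.
\end{proof}

For the radical the inequality is reversed.

\begin{lemma}\label{lem:radfibre}
The number $\#\sqrt{\TT_{S'}}(k)-\#\sqrt{\TT_S}(k)$ is $0$ or $1$. If it is $1$, then the tight graph of $(k,U-L)\in\Lambda_{S'}$ has two components that contain unbalanced cycles.
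\end{lemma}

\begin{proof}
If $L=U$, apply Lemma~\ref{lem:fibre} to the multiples of $k$. It shows that $(k,L)\in\sqrt{\TT_S}$ if and only if $(k,0)\in\sqrt{\TT_{S'}}$.

Suppose $L<U$. Let $\Gamma_0$ consist of the arcs made tight by the inequalities that do not involve $t$. Let $\Gamma_-$ be obtained from $\Gamma_0$ by adding the cover arcs of the chains with $L_i(k)=L$. Let $\Gamma_+$ be obtained from $\Gamma_0$ by adding those of the chains with $U_j(k)=U$. At the interior points of both fibres \eqref{eq:fibre}, the tight graph is $\Gamma_0$. At the two ends of $\Lambda_S(k)$ it is $\Gamma_-$ and $\Gamma_+$. At $0\in\Lambda_{S'}(k)$ it is $\Gamma_0$ together with an isolated arc, and at $U-L$ it is $\Gamma_-\cup\Gamma_+$.

A lift of $(k,U-L)$ is constant on each component of $\Gamma_-\cup\Gamma_+$. It is at most $L$ on the arcs added to $\Gamma_-$, and at least $U$ on the arcs added to $\Gamma_+$. So each component lies in $\Gamma_-$ or in $\Gamma_+$.

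We now use Corollary~\ref{cor:rad}. If $\Gamma_0$ has an unbalanced cycle, neither fibre meets the radical. Otherwise, let $\eps_\pm$ be $1$ if $\Gamma_\pm$ has an unbalanced cycle and $0$ if not. The first fibre has $\eps_-+\eps_+$ points outside the radical, and the second has $\max(\eps_-,\eps_+)$. The difference is $\eps_-\eps_+$. If it is $1$, both cycles use added arcs, so they lie in different components.
\end{proof}

Summing over the maps $k$ of degree $d$, and adding one element at a time, we obtain our first main result.

\begin{thm}\label{thm:hf}
If $S_1\subset S_2\subset P$, then for every $d\ge0$,
\[
H(R_{S_2}/\sqrt{\tf_{S_2}},d)\le H(R_{S_1}/\sqrt{\tf_{S_1}},d)\le H(R_{S_1}/\tf_{S_1},d)\le H(R_{S_2}/\tf_{S_2},d).
\]
\end{thm}

\begin{cor}\label{cor:dim}
If $P$ is pure, every $R_S$ is Gorenstein. If not, the non-Gorenstein locus of every $R_S$ has dimension $n+1-c$. Moreover, if $S_1\subset S_2$ and $\tf_{S_2}$ is radical, then so is $\tf_{S_1}$.
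\end{cor}

\begin{proof}
The two outer rings in Theorem~\ref{thm:hf} have the same dimension. Take $S_1=\emptyset$ and use \eqref{eq:dim}, or the fact that $\tf_\emptyset=R_\emptyset$ when there is no obstruction. If $\tf_{S_2}$ is radical, all four Hilbert functions coincide.
\end{proof}

\section{Hilbert coefficients of non-Gorenstein loci}\label{sec:coef}

In this section $P$ is not pure, and $m=n+1-c$. A component $\Gamma$ of a tight graph is called \emph{unbalanced} if it contains an unbalanced cycle. We write $M(\Gamma)$ for the set of elements of $Q$ over which $\Gamma$ has a vertex.

\begin{lemma}\label{lem:codim}
Let $\theta\in\Lambda_S$, and let $F$ be the smallest face of $\sigma_S$ containing $\theta$.
\begin{enumerate}
\item If $\Gamma$ is an unbalanced component of the tight graph of $\theta$, then $M(\Gamma)$ is an obstruction and $\codim F\ge\#M(\Gamma)-1$.
\item If there are two unbalanced components, then $\codim F\ge c+\hc$.
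\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta=0$, there is one component, $M(\Gamma)=Q$ and $\codim F=n+1$. Let $\theta\ne0$ and $M=M(\Gamma)$.

Take a lift $g$ as in Lemma~\ref{lem:local}(1), and let $y$ be its value on $\Gamma$. If $p<q$ in $M$, then $g(p^+)\ge y\ge g(q^-)$. Hence $g=y$ along every directed path from $p^+$ to $q^-$. Such a path is tight. It starts in $\Gamma$, because if $p^-\in\Gamma$ then $g(p^-)=y=g(p^+)$. So it lies in $\Gamma$. Thus $M$ is convex, and it is an obstruction. We have also shown that
\begin{equation}\label{eq:nonmin}
q^-\in\Gamma\quad\text{for every non-minimal element $q$ of $M$.}
\end{equation}

Now let $\xi$ be any lattice point in the relative interior of $F$. All lifts of $\xi$ take one and the same value on $\Gamma$, which we again call $y$. Set $I=\{p\mid\underline f(p^+)\le y\}$ and $\nu=\tau_I(\xi)$. Let $p\in M$. If $p^+\in\Gamma$, then $p\in I$ and $\nu(p)=y$. Otherwise $p^-\in\Gamma$ and $\xi(p)>0$, so $p\notin I$ and again $\nu(p)=y$. Thus $\nu$ is constant on $M$.

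There are $O(d^{\,n-\#M+1})$ elements of $\Lambda_\emptyset$ of degree $d$ that are constant on $M$. There are finitely many ideals $I$, and each $\tau_I$ is injective. So the same bound holds for the lattice points of degree $d$ in the relative interior of $F$. This proves (1).

Let $\Gamma'$ be a second unbalanced component, with $M'=M(\Gamma')$ and value $y'$. For the given $\xi$, we may name the components so that $y\le y'$. If $y=y'$, then $M$ and $M'$ are disjoint, since a common element would have a tight inner arc joining $\Gamma$ and $\Gamma'$. In this case $\nu=y$ on $M'$ as well. If $y<y'$, then \eqref{eq:nonmin} shows that each non-minimal $q\in M'$ lies outside $I$ and has $\nu(q)=y'$.

To count these $q$, take an unbalanced cycle in the Hasse diagram of $M'$, and let $H$ be its convex hull. Suppose $H$ has $u$ minimal elements. They are valleys of the cycle. The cycle has as many peaks as valleys, and at least one further vertex, because an alternating cycle is balanced. So $\#H\ge2u+1$, and $\#H-u\ge(\#H+1)/2\ge c/2+1$.

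In both cases, $\nu$ is constant on each of two disjoint sets, of cardinalities at least $c+1$ and $\hc+1$. There are $O(d^{\,n-c-\hc})$ such maps of degree $d$, and (2) follows as before.
\end{proof}

The next lemma is the key to the coefficient $e_1$. A walk is \emph{over $M$} if all its vertices are over elements of $M$. Its \emph{hull} is the convex hull of the elements over which it passes. The hull of an unbalanced closed walk is an obstruction.

\begin{lemma}\label{lem:anti}
Let $M\subset Q$ be convex with $\#M\le c+2$, and let $f$ be a lift. Among the cycles over $M$ violated by $f$, let $Z$ have the fewest peaks. Then the elements under the peaks of $Z$ form an antichain, and so do those under the valleys.
\end{lemma}

\begin{proof}
By duality it suffices to treat peaks. We may replace $M$ by the hull of $Z$. Then $Z$ passes exactly once over each maximal element of $M$, at a peak, and exactly once over each minimal element, at a valley. An obstruction contained in $M$ omits at most one element of $M$. We also note:
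\begin{quote}
$(*)$ An obstruction $H$ with $c+1$ elements has a greatest element if and only if it has a least element.
\end{quote}
Indeed, suppose that $H$ has a greatest element $t$ but no least element. Then each interval $[z,t]$ with $z\in H$ has at most $c$ elements and is graded. So $z\mapsto-\rank[z,t]$ is a rank function on $H$, a contradiction. The other direction is dual.

Assume that $Z$ has peaks $b^-$ and $t^-$ with $b<t$. We may take $t$ maximal in $M$. A directed path from $b^-$ to $t^-$ splits $Z$ into two closed walks $Z_1,Z_2$ over $M$, each consisting of this path and one of the two portions of $Z$ between $b^-$ and $t^-$. Both have fewer peaks than $Z$, so neither is violated. The variation of $f$ along the path is at most its variation along either portion. Therefore
\[
\delta(Z_i)\le w_f(Z_i)\le w_f(Z)<\delta(Z)=\delta(Z_1)+\delta(Z_2)\qquad(i=1,2).
\]
So both $\delta(Z_i)$ are positive, and the hulls $H_1,H_2$ of $Z_1,Z_2$ are obstructions.

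Let $E$ consist of the minimal elements of $M$ and the maximal elements other than $t$. The path avoids $E$, so each element of $E$ lies in exactly one of $H_1,H_2$. Hence $\#E\le2$. Choose a minimal element $a\in E$, say with $a\notin H_1$. Then $H_1=M\setminus\{a\}$ has $c+1$ elements.

If $E=\{a\}$, then $t$ is the greatest element of $H_1$. By $(*)$, $H_1$ has a least element, so $a$ has only one upper cover in $M$. This is impossible, as $a^+$ is a valley of the cycle $Z$.

Thus $E=\{a,v\}$ with $v\ne a$, and $H_2=M\setminus\{v\}$. If $v$ is minimal, then $t$ is the greatest element of $H_2$. If $v$ is maximal, then $a$ is its least element. In either case $(*)$ gives $H_2=[a,t]$. Let $K=M\setminus\{a,v,t\}$; it contains $b$. We claim that $M\setminus\{t\}$ is graded.
\begin{itemize}
\item Suppose $v$ is minimal. Then $H_1=[v,t]$ by $(*)$, so $a$ and $v$ have the same upper covers in $M$. The connected convex set $\{a\}\cup K$ has $c$ elements, so it has a rank function $\rho$. Extend it by $\rho(v)=\rho(a)$.
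\item Suppose $v$ is maximal and $M\setminus\{t\}$ is not graded. By $(*)$ this set is $[a,v]$, so $t$ and $v$ have the same lower covers in $M$. A rank function on $K\cup\{t\}$, which has $c$ elements, then extends to $H_1$. This is a contradiction.
\end{itemize}

Let $\rho$ be a rank function on $M\setminus\{t\}$. Suppose $Z$ enters $t^-$ from $y_1^+$ and leaves it towards $y_2^+$. Then $y_1,y_2\in K$ and $\delta(Z)=\rho(y_2)-\rho(y_1)$. Let $Z'$ go up from $a^+$ through $y_1^+$ to $t^-$, and down through $y_2^+$ to $a^+$. Then $\delta(Z')=\delta(Z)$. Also $w_f(Z')=f(t^-)-f(a^+)\le w_f(Z)$, since $Z$ passes through $a^+$ and $t^-$. So $Z'$ is violated and has only one peak, contrary to the choice of $Z$.
\end{proof}

We return to the notation $S'=S\cup\{x\}$ of Section~\ref{sec:hf}. Let $f$ be a lift of $k$. To \emph{push $f$ up} means to replace $f$ by $\overline f$ at $x^+$ and at all vertices over elements greater than $x$. The result is a lift of $k$ with $x$-interval $[f(x^-),U]$. Dually, \emph{pushing down} gives a lift of $k$ with $x$-interval $[L,f(x^+)]$.

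\begin{lemma}\label{lem:push}
Let $M\subset Q$ be convex with $\#M\le c+2$, and let $0\le t<\#\TT_S(k)$. Then $(k,t)\in\Lambda_{S'}$ has a lift that violates no cycle over $M$.
\end{lemma}

\begin{proof}
First suppose that no cycle of $G_{S'}$ over $M$ has a valley $a^+$ with $a\ge x$. Take a good lift of $k$ whose $x$-interval is the point $\min\TT_S(k)$, and push it up. No valley of a cycle over $M$ moves, and no peak is lowered. By \eqref{eq:w}, the new lift violates no cycle over $M$.

Next suppose that there is such a valley $a^+$, so that $a$ has two upper covers in $M$. Take a good lift of $k$ whose $x$-interval is the point $\max\TT_S(k)$, and push it down. Assume that the new lift violates a cycle $Z$ over $M$, chosen with the fewest peaks. Some peak $b^-$ of $Z$ has been lowered, so $b\le x\le a$. By Lemma~\ref{lem:anti}, the hull of $Z$ contains no element greater than $b$. It therefore omits both upper covers of $a$, and has at most $c$ elements. This is impossible for an obstruction.

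In both cases we have a lift of $k$ that violates no cycle over $M$, and whose $x$-interval contains $\TT_S(k)$. Shrink this interval to length $t$. No violation is created, since $x^-$ is never a valley of a cycle and $x^+$ is never a peak.
\end{proof}

We can now prove our second main result.

\begin{thm}\label{thm:coef}
The following numbers do not depend on $S\subset P$:
\begin{enumerate}
\item $e_0(R_S/\tf_S)$ and $e_1(R_S/\tf_S)$;
\item $e_i(R_S/\sqrt{\tf_S})$ for $0\le i<\hc$.
\end{enumerate}
If $m\le1$, the whole Hilbert function of $R_S/\tf_S$ is independent of $S$. If $m<\hc$, so is that of $R_S/\sqrt{\tf_S}$.
\end{thm}

\begin{proof}
It is enough to compare $S$ with $S'=S\cup\{x\}$. All the rings concerned have dimension $m$, by Corollary~\ref{cor:dim}.

(2) By Lemmas~\ref{lem:radfibre} and~\ref{lem:codim}, the difference of the two Hilbert functions is at most the number of lattice points of degree $d$ in the faces of $\sigma_{S'}$ of codimension at least $c+\hc$. This number is the Hilbert function of a quotient of $R_{S'}$ of dimension at most $m-\hc$. The quotient is zero if $m<\hc$.

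(1) Set
\[
D=\{(k,t)\in\Lambda_{S'}\setminus\TT_{S'}\mid t<\#\TT_S(k)\}.
\]
By Lemma~\ref{lem:fibre}, $D$ has exactly $H(R_{S'}/\tf_{S'},d)-H(R_S/\tf_S,d)$ elements of degree $d$. Let $J$ be the ideal generated by $\tf_{S'}$ and the monomials $X^\xi$ with $\xi\in D$. The difference is at most $H(J/\tf_{S'},d)$.

Let $F$ be a face of $\sigma_{S'}$ with $\codim F\le c+1$, and let $\theta$ be a lattice point in its relative interior. Since $\hc\ge2$, Lemma~\ref{lem:codim} shows that the tight graph of $\theta$ has at most one unbalanced component. It also shows that all unbalanced tight cycles are over one convex set $M$ with $\#M\le c+2$. By Lemma~\ref{lem:push}, each $\xi\in D$ has a lift that violates no $\theta$-tight cycle. By Lemma~\ref{lem:local}, $X^\xi(X^\theta)^N\in\tf_{S'}$ for some $N$. As $X^\theta\notin\pp_F$, we get $(J/\tf_{S'})_{\pp_F}=0$.

The minimal primes of the multigraded module $J/\tf_{S'}$ are monomial primes. So they all have height at least $c+2$. Hence this module has dimension at most $m-2$, and it is zero if $m\le1$.
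\end{proof}

The case $m=0$ shows that either all the rings $R_S$ are nearly Gorenstein or none is. This extends the corresponding result of \cite{MP} to all chain-order polytopes.

Next we compute the multiplicities. Let $M$ be an obstruction with $c+1$ elements, and let $e(Q/M)$ be the number of linear extensions of $Q/M$. Consider the cycles in the Hasse diagram of $M$ whose set of peaks is $\max M$ and whose set of valleys is $\min M$. Let $\delta_M$ be the largest value of $\delta$ on them. Let $l(M)$ be the number of order-preserving maps $\nu\colon M\to\ZZ$ with least value $0$ such that
\begin{equation}\label{eq:lM}
\sum_{p\in\max M}\nu(p)-\sum_{p\in\min M}\nu(p)<\delta_M .
\end{equation}

\begin{cor}\label{cor:mult}
For every $S\subset P$,
\[
e_0(R_S/\sqrt{\tf_S})=\sum_Me(Q/M),\qquad e_0(R_S/\tf_S)=\sum_Ml(M)\,e(Q/M),
\]
where $M$ runs through the obstructions with $c+1$ elements.
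\end{cor}

\begin{proof}
We may assume $S=\emptyset$. The primes of height $c$ containing $\tf_\emptyset$ are the $\pp_{F_M}$, and $R_\emptyset/\pp_{F_M}$ has multiplicity $e(Q/M)$ by \cite{Sta}. By the associativity formula, it remains to show that the localization of $R_\emptyset/\tf_\emptyset$ at $\pp_{F_M}$ has length $l(M)$.

Invert the monomials of $F_M$. The ring becomes a Laurent polynomial ring over the semigroup ring of the order-preserving maps $M\to\ZZ$ modulo constants. By Theorem~\ref{thm:trace} and Lemma~\ref{lem:local}, the trace is then spanned by the monomials that violate no cycle over $M$. A violated cycle over $M$ has hull $M$. If it has the fewest peaks, Lemma~\ref{lem:anti} shows that its peaks are $\max M$ and its valleys are $\min M$. (Taking $\nu=0$ shows that such cycles exist.) By \eqref{eq:w}, a map violates some cycle over $M$ exactly when it satisfies \eqref{eq:lM}.
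\end{proof}

Finally we show that Theorem~\ref{thm:coef} cannot be improved.

\begin{thm}\label{thm:sharp}
For every $c\ge4$ there is a poset $P$ whose non-Gorenstein loci have codimension $c$ and dimension $m>\hc$, such that both
\[
H(R_\emptyset/\sqrt{\tf_\emptyset},d)-H(R_P/\sqrt{\tf_P},d)\quad\text{and}\quad H(R_P/\tf_P,d)-H(R_\emptyset/\tf_\emptyset,d)
\]
are at least a positive multiple of $d^{\,m-1-\hc}$ for large $d$. In particular $e_{\hc}(R_\emptyset/\sqrt{\tf_\emptyset})\ne e_{\hc}(R_P/\sqrt{\tf_P})$, and for $c=4$ we have $e_2(R_\emptyset/\tf_\emptyset)\ne e_2(R_P/\tf_P)$.
\end{thm}

\begin{proof}
Set $u=\lfloor c/2\rfloor$ and $s=c+1-2u\in\{1,2\}$. Let $P_0$ be the poset with the covering relations
\begin{gather*}
a_i\lessdot b_i\lessdot t_i,\qquad a_i\lessdot b_{i+1}\lessdot t_i\qquad(1\le i<u),\\
a_u\lessdot y_1\lessdot\dots\lessdot y_s\lessdot b_1\lessdot t_u,\qquad
a_u\lessdot b_u\lessdot z_1\lessdot\dots\lessdot z_s\lessdot t_u .
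\end{gather*}
Its Hasse diagram is a necklace of $u$ balanced cycles, joined at $b_1,\dots,b_u$. Every other cycle goes once around the necklace, has $2u+s=c+1$ vertices, and has $\delta=\pm s$. Two such cycles are $Z_-$, through all the $a_i,b_i,y_j$, and $Z_+$, through all the $b_i,t_i,z_j$.

We obtain $P$ by attaching a new chain of $c$ elements below each $a_i$ and above each $t_i$. A cycle in the Hasse diagram of $Q$ that leaves $P_0$ has more than $c+1$ vertices, and the vertex set of $Z_-$ is convex. So the least cardinality of an obstruction is $c+1$. Since $n=2uc+3u+2s$ and $\hc=u+s-1$, we have
\[
m-1-\hc=2uc+2 .
\]

Take $S=\{b_1,\dots,b_{u-1}\}$ and $x=b_u$. By Theorem~\ref{thm:hf}, it suffices to prove the two estimates for $S$ and $S'$ in place of $\emptyset$ and $P$. Choose integers $\alpha,\beta$ such that $\alpha$, $\beta-\alpha$ and $d-\beta$ are at least $\mu$. Let $k$ be equal to $\alpha$ at all $a_i$ and $y_j$, to $\beta$ at all $t_i$ and $z_j$, and to $\beta-\alpha$ on $S$. On the attached chains, let $k$ be strictly increasing, with values in $(0,\alpha)$ and $(\beta,d)$ respectively. The number of such $k$ of degree $d$ has order $d^{\,2uc+2}$.

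For each of them, $L=\alpha$ and $U=\beta$. In the notation of the proof of Lemma~\ref{lem:radfibre}, $\Gamma_0$ is a forest, while $\Gamma_-\supset Z_-$ and $\Gamma_+\supset Z_+$. So each $k$ contributes $1$ to the first difference.

Now change $k(b_1)$ to $\beta-\alpha-1$. A lift $f$ of the new $k$ is determined by its $x$-interval $[t',t'']\subset[\alpha,\beta]$ and by $\gamma=f(b_1^-)-\alpha\in\{0,1\}$. A cycle of $G_{S'}$ other than $Z_\pm$ passes through $-\infty$ and some $a_i$, or through some $a_i$ and some $t_j$, or through some $t_j$ and $\infty$. It has $w_f\ge\mu$, so it is not violated. Further,
\[
w_f(Z_-)=\gamma+(t'-\alpha),\qquad w_f(Z_+)=(1-\gamma)+(\beta-t''),
\]
and $f$ is good if and only if both numbers are at least $s$. The maximal good intervals are therefore $[\alpha+s,\beta-s+1]$ and $[\alpha+s-1,\beta-s]$. Their union has one more element than either. By Lemma~\ref{lem:fibre}, each such $k$ contributes $1$ to the second difference.
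\end{proof}

For a fixed $c\ge5$, we have not determined whether further coefficients of $R_S/\tf_S$ are independent of $S$. Theorem~\ref{thm:sharp} shows that $e_0,\dots,e_{\hc}$ cannot all be.

\section{The case of marked posets}\label{sec:marked}

Let $Q$ now be any finite poset with an order-preserving integer marking $\lambda$, defined on a subset that contains all minimal and maximal elements. Let $P$ be the set of unmarked elements. For $S\subset P$, the marked chain-order polytope of \cite{FFLP} is defined by $\xi(p)\ge0$ for $p\in S$ and $\ell_C(\xi)\ge0$ for all $S$-chains $C$, where $\xi=\lambda$ at the marked elements. It is a lattice polytope with a standard graded Ehrhart ring \cite{FFLP}, which we again denote by $R_S$. The Gelfand--Tsetlin and Feigin--Fourier--Littelmann--Vinberg polytopes are of this kind \cite{ABS}.

\begin{thm}\label{thm:marked}
The inequalities of Theorem~\ref{thm:hf} hold for every marked poset. In particular, the non-Gorenstein loci of all the rings $R_S$ have the same dimension $m$ and the same codimension $c$. If $m\ge1$, then $e_i(R_S/\tf_S)$ for $i<\min(2,m)$ and $e_i(R_S/\sqrt{\tf_S})$ for $i<\hc$ do not depend on $S$.
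\end{thm}

\begin{proof}
\emph{Normalization.} The description \eqref{eq:fibre} holds for the real fibres of any marked poset, for the same reason. So all the polytopes are determined by the marked order polytope $\mathcal O$, the one with $S=\emptyset$. A coordinate that is constant on $\mathcal O$ equals a value of $\lambda$ there, stays constant in the other polytopes, and may be deleted. We may assume that some coordinate remains.

Two remaining coordinates $p\ne q$ are different functions on $\mathcal O$. Indeed, if $p\not\le q$, some point of $\mathcal O$ has the largest possible value at $p$ and the least possible value at $q$. Take the remaining elements, together with one marked element for each value of $\lambda$, and order them by the inequalities that hold on $\mathcal O$. This marked poset defines $\mathcal O$ again. So we may assume that the marked elements form a chain from a least element $-\infty$ to a greatest element $\infty$, on which $\lambda$ is strictly increasing. After a translation, $\lambda(-\infty)=0$.

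\emph{Definitions.} A map or lift of degree $d$ is now required to equal $d\lambda$ at the marked elements. Covers between two marked elements are omitted from the $S$-chains and from $G_S$; a lift of positive degree increases strictly along them in any case. An obstruction is required to contain at most one marked element. Four points then need attention.

(a) In Lemma~\ref{lem:facet}, construct the real function $f$ as before, keeping the covers between marked elements. Since $C$ is not such a cover, $f$ is strictly increasing on the marked chain. Compose $f$ with an increasing bijection of $\RR$ that takes these values to those of $\lambda$.

(b) In Theorem~\ref{thm:trace}, a good lift still violates no cycle. We claim that the converse holds for lifts of degree $d\ge2\mu$. We look for $g$ of degree $\mu$. Prescribing $g$ at the marked elements adds one condition for solvability: every simple path from a marked element $a$ to another marked element $b$ must have length at least $\mu\Delta$, where $\Delta=\lambda(b)-\lambda(a)$ is a nonzero integer. Such a path has length at least $\max(0,d\Delta)-\mu$, which is at least $\mu\Delta$. This proves the claim. Hence Lemma~\ref{lem:local} and Corollary~\ref{cor:rad} hold for $\theta\ne0$.

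(c) Section~\ref{sec:hf} uses Corollary~\ref{cor:rad} only when $L<U$, hence only in positive degree. Lemma~\ref{lem:fibre} does not use Theorem~\ref{thm:trace} at all. So Theorem~\ref{thm:hf} holds, and the dimensions agree.

(d) For $\theta\ne0$, a component of the tight graph contains at most one marked element. The contraction $Q/M$ of an obstruction is again a marked poset in normal form, so $\codim F_M=\#M-1$. Thus $m\ge1$ if and only if there is an obstruction, and then \eqref{eq:dim} holds. Lemma~\ref{lem:codim} for $\theta\ne0$, and Lemmas~\ref{lem:anti} and~\ref{lem:push} for sets $M$ with at most one marked element, hold with the same proofs.

Part (2) of Theorem~\ref{thm:coef} now follows as before. The proof of part (1) applies to all nonzero faces $F$. It shows that $J/\tf_{S'}$ has dimension at most $\max(m-2,0)$, which is the remaining assertion.
\end{proof}

\end{document}
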